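# $\mathcal L$-invariant for Siegel-Hilbert forms via residues

Claude

*Autonomous unpublished manuscript*

We give a short proof of Rosso's formula for the Greenberg-Benois $\mathcal L$-invariant of the spin and standard Galois representations of a Siegel-Hilbert modular form. The calculation consists in taking a residue in the identity $\varphi\nabla=\nabla\varphi$.

**Contents.** 1. Introduction. 2. Some results on rank two $(\varphi,\Gamma)$-modules. 3. $\mathcal L$-invariant over totally real fields. 4. Siegel-Hilbert modular forms, the Steinberg primes. 5. The adjoint representation.

## 1. Introduction

A $p$-adic $L$-function may vanish at a critical point where the complex $L$-function does not. Following Mazur, Tate and Teitelbaum [MTT], one expects to recover the special value from a derivative. For a critical semistable representation $V$ with a regular sub-module $D$, Greenberg and Benois [Ben1] predict the number $t_D$ of these trivial zeros. They also predict that the leading term contains an extra factor $\mathcal L(V,D)$, defined by Galois cohomology.

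Let $F$ be a totally real field in which $p$ is unramified, and put $f_{\mathfrak p}=[F_{\mathfrak p}:\mathbb Q_p]$. Let $\pi$ be an automorphic representation of $\mathrm{GSp}_{2g}$ over $F$, of parallel cohomological weight $\underline k$. We assume that each prime above $p$ lies in $S^{\rm Stb}$, where $\pi$ is Steinberg, or in $S^{\rm Sph}$, where it is spherical.

Let $V$ be $V_{\rm spin}(\underline k-1)$ or $V_{\rm std}$, with regular sub-modules $D=(D_{\mathfrak p})$. Put
$$t_{\rm Stb}=|S^{\rm Stb}|,\qquad t_{\rm Sph}=\sum_{\mathfrak p\in S^{\rm Sph}}\dim\,(\mathcal D_{\rm st}(V_{\mathfrak p})/D_{\mathfrak p})^{\varphi=1}.$$
Write $\beta_{\mathfrak p}$ for the eigenvalue of the normalized operator $U_{\mathfrak p,1}$ on a family through $\pi$. We prove [Ros, Theorem 1.3], under the standing assumptions of that paper, which are recalled in Sections 3 and 4.1.

**Theorem 1.1.** *Assume **LGp**. If $V=V_{\rm spin}(\underline k-1)$, then $t_D=t_{\rm Stb}$ and*
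$$\mathcal L(V,D)=\prod_{\mathfrak p\in S^{\rm Stb}}-\frac1{f_{\mathfrak p}}\frac{d\log_p\beta_{\mathfrak p}(k)}{dk}\Big|_{k=\underline k}.$$
*If $V=V_{\rm std}$, then $t_D=t_{\rm Stb}+t_{\rm Sph}$ and*
$$\mathcal L(V,D)=\mathcal L(V,D)^{\rm Sph}\prod_{\mathfrak p\in S^{\rm Stb}}-\frac1{f_{\mathfrak p}}\frac{d\log_p\beta_{\mathfrak p}(k)}{dk}\Big|_{k=\underline k},$$
*where the global factor $\mathcal L(V,D)^{\rm Sph}$ is a determinant of size $t_{\rm Sph}$, equal to $1$ if $t_{\rm Sph}=0$.*

The variable $k$ has to be specified. At every real place, the weight is $(k,\dots,k)$, except for the spin representation in genus two, where it is $(\underline k,k)$. For that case [Ros] speaks only of a parallel weight variable. We do not claim the spin formula along $(k,k)$: the argument of [Ros] does not apply there, and the derivative computes the invariant of a different subquotient (Remark 4.6).

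The proof in [Ros] adapts a duality calculation of Benois [Ben2], which descends from Greenberg-Stevens [GS]; see also [Col2, Zha, Xie]. The shortest version known to us is that of Pottharst [Pot], or of Ding [Din] over extensions of $\mathbb Q_p$. It shows that a cup product vanishes, and evaluates this product using the cohomology of rank one modules, Tate duality and local reciprocity. The result concerns the Fontaine-Mazur invariant, which must then be compared with that of Greenberg-Benois [Ben1, Wu].

We replace all these steps by Section 2. The local invariant is a ratio of two residues, and one two-line calculation relates it both to Benois' definition and to the family. The residue is familiar: it gives Herr's trace on $H^2$ [Ben1, §1.1], and Colmez uses it in [Col1]. Our calculation is thus the cup product argument carried out on cochains. The gain is that in this form the theory surrounding it becomes unnecessary.

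We also do not need Liu's global triangulation theorem [Liu], which [Ros] quotes. A triangulation to first order suffices, and we deduce it from the finiteness theorem of [KPX] by the exterior power method of Bellaïche-Chenevier [BC]. The factorization of the determinant is an idea of Hida [Hid].

Section 2 contains the residue calculation, Section 3 recalls the definition of the invariant, and Section 4 proves the theorem. Section 5, which is not needed for it, recovers Rosso's formula for the adjoint representation.

## 2. Some results on rank two $(\varphi,\Gamma)$-modules

Let $K/\mathbb Q_p$ be unramified of degree $f$, and let $E$ be a large $p$-adic coefficient field. Let $\mathcal R$ be the Robba ring over $E$ in the variable $X$. Put $\mathcal R_K=K\otimes_{\mathbb Q_p}\mathcal R$ and $t=\log(1+X)$.

We use Berger's dictionary [Ber1, Ber2], as summarized in [Ben1, §1.2].

- The Lie algebra of $\Gamma$ acts on a $(\varphi,\Gamma)$-module $M$ by a connection $\nabla$ commuting with $\varphi$. On $\mathcal R_K$ it is $t\,d/dt$.
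- One has $\mathcal D_{\rm st}(M)=M[\log X,1/t]^\Gamma$, and $N$ is a non-zero multiple of $d/d\log X$.
- For semistable $M$, the functor $\mathcal D_{\rm st}$ matches saturated sub-modules with $(\varphi,N)$-sub-modules, compatibly with quotients.

For $h\in t\mathcal R_K$, let $c(h)\in K\otimes E$ be the coefficient of $dX/X$ in $h\,dt/t$. Termwise integration gives
$$h=\nabla\big(h_0+c(h)\log X\big),\qquad h_0\in\mathcal R_K.$$
Since $\varphi(\log X)\in p\log X+\mathcal R$, we get $c(p^{-1}\varphi h)=\varphi(c(h))$. Also $c(\nabla h)=0$. Hence $\mathrm{Res}=\mathrm{Tr}_{K\otimes E/E}\circ c$ satisfies
$$\mathrm{Res}(\nabla h)=0,\qquad \mathrm{Res}(p^{-1}\varphi h)=\mathrm{Res}(h).\tag{2.1}$$

Let $M$ be a semistable module of rank two over $\mathcal R_K$ with $N\neq0$. Suppose that $M[1/t]$ has a basis $v_0,v_1$ with
$$\varphi v_0=p^{-1}v_0,\quad \nabla v_0=0,\quad \varphi v_1=v_1+av_0,\quad \nabla v_1=bv_0,\qquad a,b\in t\mathcal R_K.$$

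**Lemma 2.2.** *We have $\mathrm{Res}(b)\ne0$.*

*Proof.* Suppose that $c(b)=0$. Then $b=\nabla h_0$, and $v_0,\ v_1-h_0v_0$ is a basis of $M[1/t]$ killed by $\nabla$. The kernel of $\nabla$ on $\mathcal R_K[\log X,1/t]$ is $K\otimes E$, because $dX/X$ has no primitive in $\mathcal R_K[1/t]$. So $\mathcal D_{\rm st}(M)\subset M[1/t]$ and $N=0$, a contradiction.

The relation $\nabla\varphi v_1=\varphi\nabla v_1$ reads $\nabla a=(p^{-1}\varphi-1)b$. Thus $c(b)$ is fixed by $\varphi$ and lies in $E$. Therefore $\mathrm{Res}(b)=f\,c(b)\neq0$. ∎

We may now put
$$\ell(M)=-\mathrm{Res}(a)/\mathrm{Res}(b).$$

**Proposition 2.3.** *Let $s,u\in E$. In each of the following cases, $s=-\ell(M)\,u$.*

*(i) Some $(\varphi,\Gamma)$-module over $\mathcal R$ containing $M$ has a vector $\xi$ with*
$$(\varphi-1)\xi=sv_1+yv_0,\qquad \nabla\xi=uv_1+zv_0,\qquad y,z\in t\mathcal R_K.$$

*(ii) For some deformation of $M$ over $A=E[\epsilon]/(\epsilon^2)$, the basis $v_0,v_1$ has a lift with*
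$$\varphi\tilde v_0=p^{-1}(1+s\epsilon)\tilde v_0,\quad \nabla\tilde v_0=u\epsilon\tilde v_0,\quad \varphi\tilde v_1=\tilde v_1+\tilde a\tilde v_0,\quad \nabla\tilde v_1=\tilde b\tilde v_0,$$
*where $\tilde a,\tilde b\in t\mathcal R_K\otimes_EA$.*

*Proof.* Apply $\nabla(\varphi-1)=(\varphi-1)\nabla$ to $\xi$, respectively to $\tilde v_1$. This gives
$$sb+\nabla y=ua+(p^{-1}\varphi-1)z,$$
respectively
$$\nabla\tilde a+\epsilon\,ua=(p^{-1}\varphi-1)\tilde b+\epsilon\,s\,p^{-1}\varphi b.$$
By (2.1), either equation yields $s\,\mathrm{Res}(b)=u\,\mathrm{Res}(a)$. ∎

## 3. $\mathcal L$-invariant over totally real fields

We recall Benois' definition [Ben1, Proposition 1.5.9 and §2], applied to $\mathrm{Ind}_F^{\mathbb Q}V$; see also [HJ, §1.2]. As in [Ros], we assume the conditions under which it makes sense:

- **C1, C2)** The global groups $H^1_{\rm f}$ and $H^0$ vanish for $V$ and $V^*(1)$.
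- **C3)** $V$ is semistable above $p$, and $\varphi$ is semisimple at $1$ and $p^{-1}$.
- **C4, C5)** In Benois' notation, there is no subquotient of type $U_{k,m}$, and $W_0=0$.

Put $\mathbf D_{\mathfrak p}=\mathbf D^\dagger_{\rm rig}(V_{\mathfrak p})$. As $p$ is unramified, the $(\varphi,\Gamma)$-module of the induced representation is $\bigoplus_{\mathfrak p}\mathbf D_{\mathfrak p}$, viewed over $\mathcal R$. A regular sub-module $D_{\mathfrak p}$ is a $(\varphi,N)$-sub-module of $\mathcal D_{\rm st}(V_{\mathfrak p})$ complementary to $\mathrm{Fil}^0$. Consider the $E$-vector spaces
$$D_{\mathfrak p,1}=D_{\mathfrak p}+\mathcal D_{\rm st}(V_{\mathfrak p})^{\varphi=1}\cap N^{-1}\big(D_{\mathfrak p}^{\varphi=p^{-1}}\big),\qquad \mathcal E_{\mathfrak p}=D_{\mathfrak p,1}/D_{\mathfrak p},\qquad \mathcal E=\bigoplus_{\mathfrak p}\mathcal E_{\mathfrak p}.$$
The expected number of trivial zeros is $t_D=\dim_E\mathcal E$.

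Let $\mathbf F_{\mathfrak p,0}\subset\mathbf F_{\mathfrak p,1}$ be the saturated $\mathcal R$-sub-modules of $\mathbf D_{\mathfrak p}$ attached to $D_{\mathfrak p}\subset D_{\mathfrak p,1}$. The space of invariants of their quotient is $\mathcal E_{\mathfrak p}$. A class in $H^1(\mathbf F_{\mathfrak p,1})$ is an extension of $\mathcal R$ by $\mathbf F_{\mathfrak p,1}$. It determines a unique pair $(y_{\rm f},y_{\rm c})\in\mathcal E_{\mathfrak p}^2$ such that some lift $\xi$ of $1$ satisfies
$$(\varphi-1)\xi\equiv-y_{\rm f},\qquad(\gamma-1)\xi\equiv\log_p\chi_{\rm cycl}(\gamma)\,y_{\rm c}\pmod{\mathbf F_{\mathfrak p,0}}\tag{3.1}$$
for $\gamma\in\Gamma$. In particular $\nabla\xi\equiv y_{\rm c}$.

Let $H^1(D,V)$ be the space of global classes that are unramified away from $p$ and come from $H^1(\mathbf F_{\mathfrak p,1})$ at each $\mathfrak p$. The pairs above define maps $\iota_{\rm f},\iota_{\rm c}:H^1(D,V)\to\mathcal E$. Benois shows that $\iota_{\rm c}$ is bijective.

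**Definition 3.2.** $\mathcal L(V,D)=\det(\iota_{\rm f}\circ\iota_{\rm c}^{-1}\mid\mathcal E)$.

## 4. Siegel-Hilbert modular forms, the Steinberg primes

### 4.1. The Galois representations and the family

We describe the setting of [Ros, §4.2]. Fix $\mathfrak p$ and put $K=F_{\mathfrak p}$, $f=f_{\mathfrak p}$, $q=p^f$ and $n=\dim V$. The cyclotomic character has Hodge-Tate weight $1$.

Hypothesis **LGp** is semistability together with local-global compatibility, in the following form.

- At a spherical prime, $N=0$. In the spin case the eigenvalues of $\varphi^f$ are Weil numbers of non-zero weight, so none equals $1$.
- At a Steinberg prime, $\ker N$ has rank one and the eigenvalues of $\varphi^f$ are $\phi_i=q^{i-g-1}$, for $1\le i\le n$.

The spin eigenvalues at a Steinberg prime are proportional to the $q^{\sum_{j\in I}j}$, for $I\subset\{1,\dots,g\}$. The condition on $\ker N$, imposed in [Ros], makes them distinct. Since $1+2=3$, it forces $g\le2$ in the spin case as soon as $S^{\rm Stb}\neq\emptyset$. The list of the $\phi_i$ includes the normalization, tacit in [Ros], that $1$ is an eigenvalue. A prime where this fails has $\mathcal E_{\mathfrak p}=0$ and is left out.

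The family [Urb; HJ, §3.3] consists of a connected reduced affinoid $\mathcal X$, a point $x$, and a representation $\rho$ over $\mathcal O(\mathcal X)$ with $\rho_x=V$. The weight and the normalized Hecke eigenvalues define characters $\delta_1,\dots,\delta_n:K^\times\to\mathcal O(\mathcal X)^\times$. At $x$, and on a Zariski dense set of crystalline points, the following holds:

- the Hodge-Tate weights are $w_{\tau,1}>\dots>w_{\tau,n}$, and $\delta_i=\prod_\tau\tau^{w_{\tau,i}}$ on units;
- the eigenvalues of $\varphi^f$ are $\phi_i=\delta_i(p)\,p^{-\sum_\tau w_{\tau,i}}$.

Explicitly, write the weight as $k_{\tau,1}\le\dots\le k_{\tau,g}$. There are characters $\chi_i$ of weights $k_{\tau,g+1-i}-i$, with $\chi_1(p)=\beta_{\mathfrak p}$ up to a constant, such that:

- for $V_{\rm std}$, the $\delta_i$ are $\chi_1,\dots,\chi_g,1,\chi_g^{-1},\dots,\chi_1^{-1}$;
- for $V_{\rm spin}$ in genus two, $\delta_1/\delta_2=\delta_3/\delta_4=\chi_2$ and $\delta_1/\delta_3=\chi_1$;
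- for $V_{\rm spin}$ in genus one, $\delta_1/\delta_2=\chi_1$.

In each case $\delta_1/\delta_{g+1}=\chi_1$. The weights $w_i$ of $V$ do not depend on $\tau$, and $w_{g+1}=0$. The notation $\beta_{\mathfrak p}(k)$ refers to a branch through $x$ over the line specified after Theorem 1.1, that is, to a map to $\mathcal X$ from a disc with coordinate $k-\underline k$.

The ordering $\phi_1,\dots,\phi_n$ defines a triangulation of $\mathbf D_{\mathfrak p}$. We call $x$ *non-critical* if its graded pieces are the $\mathcal R_K(\delta_{i,x})$. We call $x$ *regular* if $\prod_{j\in I}\phi_j\neq\phi_1\cdots\phi_i$ whenever $|I|=i$ and $I\ne\{1,\dots,i\}$.

At a Steinberg prime, regularity is clear. Non-criticality is assumed, as in [Ros], where it is a hypothesis of the triangulation theorem applied at $x$. It is automatic if the weight is a local coordinate on $\mathcal X$ (Remark 4.5).

### 4.2. Triangulation to first order

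The Herr complex of a family is perfect in degrees $[0,2]$ and commutes with base change. We need this only in degree zero.

**Theorem 4.1** ([KPX, Theorems 4.4.3 and 4.4.5]). *Let $Y$ be a family of $(\varphi,\Gamma)$-modules over an affinoid algebra $C$. There is a map $\partial:P^0\to P^1$ of finite projective $C$-modules such that $H^0(Y\widehat\otimes_CC')=\ker(\partial\otimes_CC')$, functorially in the affinoid $C$-algebra $C'$.*

**Proposition 4.2.** *Let $x$ be regular and non-critical. Consider a map $\mathrm{Sp}\,E\langle T\rangle\to\mathcal X$ sending $0$ to $x$, and put $A=E[T]/(T^2)$. The triangulation of $\mathbf D_{\mathfrak p}$ lifts to $\mathbf D_A=\mathbf D^\dagger_{\rm rig}(\rho_A)$, with graded pieces $(\mathcal R_K\otimes_EA)(\delta_i)$.*

*Proof.* Fix $i$ and put $Y=\big(\bigwedge^i\mathbf D^\dagger_{\rm rig}(\rho)\big)(\delta_1^{-1}\cdots\delta_i^{-1})$. At a point $z$ of the dense crystalline set, $\mathcal D_{\rm cris}(Y_z)$ equals its $\mathrm{Fil}^0$ and $\varphi^f$ has the eigenvalue $1$. By Hilbert 90, so does $\varphi$. Thus $H^0(Y_z)=\mathrm{Fil}^0\mathcal D_{\rm cris}(Y_z)^{\varphi=1}\neq0$.

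It follows that $\bigwedge^{\mathrm{rk}P^0}\partial$ vanishes on a dense set, hence identically. Over the principal ideal domain $E\langle T\rangle$, the kernel of $\partial$ therefore contains a vector not divisible by $T$. This gives $\omega\in H^0(Y_A)$ with non-zero reduction $\bar\omega$ modulo $T$.

Suppose that the first $i-1$ steps have been lifted, and let $G\subset\mathbf D_A$ be the last one. Then
$$Y'=(\det G\wedge\mathbf D_A)(\delta_1^{-1}\cdots\delta_i^{-1})\cong(\mathbf D_A/G)(\delta_i^{-1})$$
is a sub-module of $Y_A$. The quotient $Y_A/Y'$ is a successive extension of crystalline rank one modules over $\mathcal R_K$, with $\varphi^f$-eigenvalues $\prod_{j\in I}\phi_j/(\phi_1\cdots\phi_i)\ne1$. It has no invariants, so $\omega\in Y'$.

For the same reason, $\bar\omega$ lies in the first step of the triangulation of $Y'/TY'$. By non-criticality this step is the trivial module $\mathcal R_K$, whose invariants are $E$. So $\bar\omega$ generates it. Hence $\omega$ is part of a basis of $Y'$ and defines the $i$-th step. ∎

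### 4.3. Calculation of the $\mathcal L$-invariant

*Proof of Theorem 1.1.* Let $\mathfrak p$ be Steinberg, and apply Proposition 4.2 to the branch, with $\epsilon=k-\underline k$. Let $w_i+u_i\epsilon$ be the weight of $\delta_i$ over $A$, and put
$$s_i=\frac1f\frac{d\log_p\delta_i(p)}{dk}\Big|_{k=\underline k}.$$
On units, $\delta_i$ factors through the norm. So $\mathbf D_A$ has a basis $e_1,\dots,e_n$ such that, modulo $e_1,\dots,e_{i-1}$,
$$\varphi e_i\equiv p^{w_i+i-g-1}(1+s_i\epsilon)\,e_i,\qquad \gamma e_i\equiv\chi_{\rm cycl}(\gamma)^{w_i+u_i\epsilon}\,e_i.$$
The first scalar is an $f$-th root of $\delta_i(p)$, which explains the factor $1/f$.

*The family.* Twist the subquotient spanned by $e_i,e_{i+1}$ by $\delta_{i+1}^{-1}$, and let $M_i$ be its reduction modulo $\epsilon$. By **LGp**, $M_i$ is semistable with $N\ne0$. Since $w_i>w_{i+1}$, the vectors $\tilde v_0=t^{w_{i+1}-w_i}e_i$ and $\tilde v_1=e_{i+1}$ are as in Proposition 2.3(ii). Therefore
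$$s_i-s_{i+1}=-\ell(M_i)\,(u_i-u_{i+1}).\tag{4.3}$$
Along our line, $u_1=\dots=u_g=u_{g+1}+1$. Summing (4.3) over $i\le g$ and using $\delta_1/\delta_{g+1}=\chi_1$, we find
$$\ell_{\mathfrak p}:=\ell(M_g)=-(s_1-s_{g+1})=-\frac1f\frac{d\log_p\beta_{\mathfrak p}(k)}{dk}\Big|_{k=\underline k}.\tag{4.4}$$

*The local classes.* Now reduce modulo $\epsilon$. The module $D_{\mathfrak p}$ is $N$-stable, and its rank is the number $g$ of positive weights. So $D_{\mathfrak p}=\ker N^g$. The $E$-line $\mathcal D_{\rm st}(V_{\mathfrak p})^{\varphi=1}$ lies in $\ker N^{g+1}$ and not in $\ker N^g$. Hence
$$\mathbf F_{\mathfrak p,0}=\bigoplus_{i\le g}\mathcal R_Ke_i,\qquad\mathbf F_{\mathfrak p,1}=\mathbf F_{\mathfrak p,0}\oplus\mathcal Re_{g+1},\qquad\mathcal E_{\mathfrak p}=Ee_{g+1}.$$
Take any class in $H^1(\mathbf F_{\mathfrak p,1})$ and push it out along $\mathbf F_{\mathfrak p,1}\to M_g$. Since $\mathcal R_Ke_g\subset t\mathcal R_Kv_0$, the vector $\xi$ of (3.1) is as in Proposition 2.3(i), with $sv_1=-y_{\rm f}$ and $uv_1=y_{\rm c}$. Thus $y_{\rm f}=\ell_{\mathfrak p}\,y_{\rm c}$.

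*The determinant.* At a spherical prime, $N=0$ and **C3** give $\mathcal E_{\mathfrak p}=(\mathcal D_{\rm st}(V_{\mathfrak p})/D_{\mathfrak p})^{\varphi=1}$. So the sum $\mathcal E^{\rm Sph}$ of these spaces has dimension $t_{\rm Sph}$, which is $0$ in the spin case. Each Steinberg prime adds one dimension. This gives $t_D$.

For every Steinberg prime we have shown that
$$\mathrm{pr}_{\mathfrak p}\circ\iota_{\rm f}\circ\iota_{\rm c}^{-1}=\ell_{\mathfrak p}\,\mathrm{pr}_{\mathfrak p},$$
where $\mathrm{pr}_{\mathfrak p}:\mathcal E\to\mathcal E_{\mathfrak p}$ is the projection. So $\iota_{\rm f}\circ\iota_{\rm c}^{-1}$ preserves $\mathcal E^{\rm Sph}$ and acts on the quotient diagonally, with entries $\ell_{\mathfrak p}$. Let $\mathcal L(V,D)^{\rm Sph}$ be its determinant on $\mathcal E^{\rm Sph}$. The theorem now follows from (4.4). ∎

**Remark 4.5.** If $\mathcal X$ is étale over the weight space at a regular point $x$, then $x$ is non-critical. The principle is due to Bergdall [Bgd]; here is a proof in our setting.

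Choose a direction in which the Sen weights $w_j+u_j\epsilon$ of $\mathbf D_A$ have pairwise distinct $u_j$, and run the induction of Proposition 4.2. The vector $\bar\omega$ spans $\mathcal D_{\rm cris}$ of the first step of $Y'/TY'$. It therefore generates that step unless it vanishes at a zero of $t$. Complete $Y'$ at such a zero, and let $m$ be the order of $\bar\omega$ there.

Modulo $\epsilon$, the completed module is de Rham with distinct weights $w_j-w_i$, for $j\geq i$. So it has a basis of $\nabla$-eigenvectors containing $t^{-m}\bar\omega$, and $-m=w_j-w_i$ for one $j$. Lift this basis, and let $y$ be the lift of $t^{-m}\bar\omega$. Modulo $t$, the diagonal entries of $\nabla$ are its eigenvalues, since the other entries are multiples of $\epsilon$. The coefficient of $t^my$ in $\nabla\omega=0$ is then $(u_j-u_i)\epsilon$. Hence $j=i$ and $m=0$.

**Remark 4.6.** Consider the spin representation in genus two, and let the weight $(k_1,k_2)$ move in any direction independent of $\tau$. Then (4.3) gives
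$$-\tfrac1f\,d\log_p\beta_{\mathfrak p}=\ell(M_1)\,dk_1+\ell(M_2)\,(dk_2-dk_1).$$
The local factor of $\mathcal L(V,D)$ is $\ell(M_2)$, whereas the line $(k,k)$ computes $\ell(M_1)$. On that line the weight of $\delta_2/\delta_3$ is constant, so the non-vanishing hypothesis of [Ros, Theorem 4.1] fails too.

Locally the two numbers are independent. Take representations of $G_{\mathbb Q_p}$ in the Borel subgroup of $\mathrm{GSp}_4$ with diagonal $(\chi_{\rm cycl}^2,\chi_{\rm cycl},1,\chi_{\rm cycl}^{-1})$. Since $H^2(\mathbb Q_p,E(j))=0$ for $j=2,3$, the extension classes at the two simple roots can be prescribed freely. So $M_1$ and $M_2$ can come from any two Tate curves.

## 5. The adjoint representation

For completeness we deduce [Ros, Theorem 1.4] from Proposition 4.2. The deduction is the usual one, due to Mazur-Tilouine and Hida and followed in [Ros, §5].

Let $g=2$ and $\mathrm{Ad}=\mathfrak{sp}(V_{\rm spin})$, and let $D_{\rm Ad}$ be its strictly upper triangular sub-module. The weight of $\pi$ need not be parallel. Fix the central weight, and restrict the family to the variables $k_{\mathfrak p,1},k_{\mathfrak p,2}$, for $\mathfrak p\mid p$. Put $F_{\mathfrak p,i}=\delta_{\mathfrak p,i}(p)^{-1}$.

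As in [Ros], we assume that $x$ is regular, non-critical and étale over these variables, and that **C1-C5** hold for $\mathrm{Ad}$. We also make explicit the condition $H^0(F_v,\mathrm{Ad}(1))=0$ for finite $v\nmid p$. It follows from purity, and makes all classes unramified at $v$.

**Theorem 5.1.** *We have*
$$\mathcal L(\mathrm{Ad},D_{\rm Ad})=\Big(\prod_{\mathfrak p}\frac2{f_{\mathfrak p}^2}\Big)\det\Big(\frac{\partial\log_pF_{\mathfrak p,i}}{\partial k_{\mathfrak q,j}}(x)\Big)_{(\mathfrak p,i),(\mathfrak q,j)},\qquad i,j\in\{1,2\}.$$

*Proof.* By regularity, $\mathcal E_{\mathfrak p}$ consists of the matrices $\mathrm{diag}(y_1,y_2,-y_2,-y_1)$ over $E$. Differentiating $\rho$ along $k_{\mathfrak q,j}$ and projecting to $\mathrm{Ad}$ gives a global class. By Proposition 4.2 it is upper triangular at $\mathfrak p$, and its diagonal is given by the deformations of the $\delta_{\mathfrak p,i}$.

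These deformations factor through the norm, so the class lies in $H^1(D_{\rm Ad},\mathrm{Ad})$. With $s_i,u_i$ defined as in Section 4.3 for this direction, its coordinates at $\mathfrak p$ are $y_{\rm f}=(-s_1,-s_2)$ and $y_{\rm c}=(u_1,u_2)$.

Up to constants, $\delta_{\mathfrak p,1}$ and $\delta_{\mathfrak p,2}$ have weights $(k_{\mathfrak p,1}+k_{\mathfrak p,2})/2$ and $(k_{\mathfrak p,2}-k_{\mathfrak p,1})/2$. So the matrix of $\iota_{\rm c}$ on these classes is block diagonal, with blocks of determinant $1/2$, and the classes form a basis. The matrix of $\iota_{\rm f}$ has entries $f_{\mathfrak p}^{-1}\,\partial\log_pF_{\mathfrak p,i}/\partial k_{\mathfrak q,j}$. Dividing the two determinants gives the formula. ∎
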